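# The Three-Quarters Law of Few-Freedom Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Khalatnikov–Kroyter model of two driven and damped wave modes is studied analytically at large dimensionless force $F$. Numerical experiments by Chirikov and Davidovsky suggested that its maximal Lyapunov exponent grows as $F^{2/3}$ and that the Kaplan–Yorke dimension $d$ tends to 4. For an open set of parameters containing theirs, we prove that the size of the global attractor, the largest Lyapunov exponent on it, and the largest value of $1/(4-d)$ all have the exact order $F^{3/4}(\ln F)^{-1/4}$. The upper bound holds for every trajectory. The lower bound is attained on chaotic sets of positive entropy. Such sets exist for all large $F$ and realize every order of growth from $F^{2/3}$ up to the maximal one. The exponent of a typical trajectory remains an open question.

## 1 Introduction

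This paper treats the strong-driving limit of the model that Khalatnikov and Kroyter [1] proposed for second sound in helium. Two complex amplitudes obey

$$
i\dot a_1=(\omega_1-i\gamma_1)a_1+2\mu \bar a_1a_2+f,\qquad
i\dot a_2=(\omega_2-i\gamma_2)a_2+\mu a_1^2, \tag{1.1}
$$

with $\gamma_1,\gamma_2,\mu,f>0$. Chirikov and Davidovsky [2,3] integrated these equations for

$$
\omega_1=0,\qquad \gamma_1/\gamma_2=1/4,\qquad \omega_2/\gamma_2=-25/2, \tag{1.2}
$$

with $F=f\mu/\gamma_2^2$ up to $7\times10^7$. Ref. [3] arrives at the asymptotics $\Lambda_1\propto F^{2/3}$ for the maximal Lyapunov exponent and $d\to4$ for the dimension. The power is conjectured there by analogy with the undamped system, and the limit of $d$ is built into the fit.

The same equations describe second-harmonic generation in a cavity, where self-pulsing and chaos are well known [4]. They also describe the 1:2 resonance in mechanics, for which Banerjee and Bajaj [5] applied Melnikov's method to the undamped case. A randomly forced version is studied in Ref. [6], and Ref. [7] gives a general method for computing bounds on exponents and dimension at fixed parameters. On the growth with $F$ we know only the elementary rigorous results: the energy balance gives $\Lambda_1=O(F)$, and the steady state has an exponent of order $F^{2/3}$.

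We find the exact maximal order, which lies strictly between these two, and show that chaotic motions attain it. The tools are classical: the separatrix map [8], Melnikov integrals for orbits with many pulses [9], Fenichel coordinates [10], and horseshoes built from crossing curves [11].

## 2 Scaling

Measure the time $t$ in units of $1/\gamma_2$, and put $A=i\sqrt2\,\mu a_1/\gamma_2$, $B=2i\mu a_2/\gamma_2$. Then

$$
\dot A=\bar AB+\sqrt2F-(\gamma+i\omega)A,\qquad \dot B=-A^2-(1-i\Omega)B, \tag{2.1}
$$

where $\gamma=\gamma_1/\gamma_2$, $\omega=\omega_1/\gamma_2$ and $\Omega=-\omega_2/\gamma_2$. Define

$$
\Gamma=1+\gamma,\qquad \Delta=\omega+\Omega/2,\qquad Ge^{i\alpha}=2\Gamma-i\Omega\quad(G>0),\qquad P=\pi/\Omega .
$$

We fix the three ratios and assume

$$
\Omega>\frac{\pi}{\ln2},\qquad \vartheta:=\pi\Gamma\ln\frac54+\frac{16\,\Gamma|\Delta|}{3\pi G^2}<1 . \tag{2.2}
$$

These conditions imply $\Omega>2\Gamma$, so $-\pi/2<\alpha<-\pi/4$. They hold for the values (1.2), where $\vartheta=\frac{5\pi}4\ln\frac54+\frac{10}{39\pi}<0.96$.

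The first characteristic of the motion is its size. Since

$$
\frac d{dt}(|A|^2+|B|^2)=-2\gamma|A|^2-2|B|^2+2\sqrt2F\operatorname{Re}A,
$$

there is a compact global attractor, the union of all bounded complete trajectories. Its radius $\mathcal R=\max(|A|^2+|B|^2)^{1/2}$ is at most $\sqrt2F/\min(\gamma,1)$.

The other characteristics are the Lyapunov exponents $\Lambda_1\ge\dots\ge\Lambda_4$ of an ergodic invariant probability measure and its Kaplan–Yorke dimension $d$. The exponents add up to $-2\Gamma$. Hence

$$
d=4-\frac{2\Gamma}{|\Lambda_4|}\quad\text{if }|\Lambda_4|\ge2\Gamma,\qquad d<3\quad\text{otherwise}. \tag{2.3}
$$

We write $\Lambda_{\max}$ and $d_{\max}$ for the suprema of $\Lambda_1$ and $d$ over all such measures.

To study motion of amplitude $R$, set $a=A/R$, $b=B/R$ and $\tau=Rt$. With a prime for $d/d\tau$,

$$
a'=\bar ab+\epsilon-\delta(\gamma+i\omega)a,\qquad b'=-a^2-\delta(1-i\Omega)b, \tag{2.4}
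$$

$$
\epsilon=\sqrt2F/R^2,\qquad \delta=1/R,\qquad \beta:=\delta/\epsilon,\qquad L:=\ln(1/\epsilon).
$$

Two combinations will matter: $\epsilon^2/\delta=2F^2/R^3$ and $\delta^2L/\epsilon^3=R^4L/(\sqrt2F)^3$.

The letters $c,C$ denote positive constants independent of $F$ and $R$. The notation $X\asymp Y$ means $cY\le X\le CY$.

## 3 Results and discussion

Put $\mathcal S=F^{3/4}(\ln F)^{-1/4}$.

**Theorem.** *Assume (2.2), and let $F$ be sufficiently large.*

*(a) One has $\mathcal R\le C\mathcal S$. Every trajectory has Lyapunov exponents at most $C\mathcal S$, and every ergodic measure has $4-d\ge c/\mathcal S$.*

*(b) For every $R$ with $CF^{2/3}\le R\le c\,\mathcal S$ there is an ergodic measure of positive entropy, supported where $(|A|^2+|B|^2)^{1/2}\asymp R$, with $\Lambda_1\asymp R$ and $4-d\asymp1/R$.*

*In particular,*

$$
\mathcal R\asymp\Lambda_{\max}\asymp\frac1{4-d_{\max}}\asymp\frac{F^{3/4}}{(\ln F)^{1/4}} . \tag{3.1}
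$$

The origin of the law is as follows. At large amplitude the first mode moves in short bursts, each changing the scaled energy by $O(\epsilon)$. Compensating the damping takes about $1/\epsilon$ bursts with a common mean direction. During these bursts the phase of the second mode turns by about $\delta L/\epsilon$. But the mean direction persists for so long only if this phase stays within about $\epsilon^2/\delta$ of one special value. This requires $\delta^2L\lesssim\epsilon^3$, that is, $R\lesssim\mathcal S$.

We now give the proof.

### 3.1 The separatrix map

Throughout, $\epsilon$ is small, $\epsilon^2\le\delta\le C\epsilon$, and the scaled amplitude lies in a fixed compact subinterval of $(0,\infty)$. In this subsection, bounds $O(\epsilon^i\delta^j)$ for functions on phase space hold together with as many derivatives as needed.

Define

$$
N=|a|^2+|b|^2,\qquad Q=b^2(|b|^2+2|a|^2)+a^4,\qquad H=\operatorname{Im}(\bar a^2b)-\delta\Delta|a|^2-2\epsilon\operatorname{Im}a .
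$$

Differentiation gives

$$
\begin{aligned}
N'&=2\epsilon\operatorname{Re}a+O(\delta),\\
Q'&=2iHb^2+4\epsilon a(a^2+b^2)+O(\delta),\\
H'&=-\delta\left[(2\gamma+1)H+\delta\Delta|a|^2+\epsilon G\operatorname{Im}(e^{-i\alpha}a)\right].
\end{aligned} \tag{3.2}
$$

For $\epsilon=\delta=0$, the set $H=0$ consists of the equilibria $a=0$, with eigenvalues $\pm|b|,0,0$, and of the separatrices

$$
a=re^{i\theta}\operatorname{sech}r\tau,\qquad b=-re^{2i\theta}\tanh r\tau . \tag{3.3}
$$

On these, $N=r^2$ and $Q=r^4e^{4i\theta}$. Near them we put $\Phi=\frac14\arg Q$.

We use Fenichel's theorem [10] in the following form. Suppose a smooth family of vector fields has, at $\epsilon=0$, a compact manifold of equilibria whose normal eigenvalues lie off the imaginary axis. Then for small $\epsilon$ it persists as a locally invariant slow manifold. The local stable and unstable manifolds of the slow manifold are foliated by invariant families of fibres. All these objects are $C^k$ in the point and in $\epsilon$, for any prescribed finite $k$. We treat $\beta$ as an extra constant variable.

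Straightening these manifolds and fibres gives coordinates $p,q$ and $y=(r,\theta)$ on a neighbourhood $|p|,|q|\le c_*$, in which

$$
p'=k_+p,\qquad q'=-k_-q,\qquad y'=g(y)+pq\,\tilde g,\qquad k_\pm=r+O(|p|+|q|+\epsilon). \tag{3.4}
$$

Here $c_*$ is a small constant. On the slow manifold $p=q=0$ we have $b=re^{2i\theta}$, and nearby $a=e^{i\theta}(p+iq)+O(p^2+q^2+\epsilon)$. The points $(p,q,r,\theta)$ and $(-p,-q,r,\theta+\pi)$ are identified. Adding a multiple of $pq$ to $r$, we arrange that $r=\sqrt N$ when $\epsilon=0$.

On the slow manifold $a=O(\epsilon)$ and $b'=O(\delta)$. Invariance then gives $a'=O(\epsilon\delta)$, so $a=-\epsilon/\bar b+O(\epsilon\delta)$. A star will denote restriction to this manifold. We obtain

$$
g=\delta(-r,\Omega/2)+O(\epsilon^2),\qquad H_*=\frac{\epsilon^2\sin2\theta}{r}+O(\epsilon^2\delta), \tag{3.5}
$$

as well as $N_*=r^2+O(\epsilon^2)$ and $\Phi_*=\theta+O(\epsilon^2)$ modulo $\pi/2$.

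For $X=N,\Phi,H$ put

$$
X^+=X(p,0,y)-X_*(y),\qquad X^-=X(0,q,y)-X_*(y).
$$

These functions vanish at $\epsilon=0$, so they are $O(\epsilon)$. The first satisfies

$$
k_+p\,\partial_pX^++g\cdot\nabla_yX^+=X'(p,0,y)-X'(0,0,y),
$$

and the second satisfies the analogous equation in $q$. Dividing by $p$ or $q$ and integrating, we first get $H^\pm=O(\epsilon\delta)$. Thus $H=O(\epsilon^2)$ on $pq=0$.

Now substitute this into the same equations. It follows that $X^+$ is the integral from $-\infty$, along (3.3), of the leading term of $X'$. Similarly, $-X^-$ is the integral of that term to $+\infty$. The leading terms for $N,\Phi,H$ are, respectively,

$$
2\epsilon\operatorname{Re}a,\qquad \epsilon\operatorname{Im}\frac{a(a^2+b^2)}Q,\qquad -\delta^2\Delta|a|^2-\epsilon\delta G\operatorname{Im}(e^{-i\alpha}a), \tag{3.6}
$$

and the errors are $O(\delta)$, $O(\delta)$ and $O(\epsilon^2\delta)$.

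Define

$$
I=H-H^+-H^-,\qquad h=I-H_* .
$$

The function $h$ vanishes on $pq=0$, and $h=pq\,(-2r+O(c_*+\epsilon))$. Its derivative $h'$ is $O(\delta)$ and also vanishes on $pq=0$. Therefore

$$
h'=h\,O(\delta),\qquad y'=g(y)+hg_1,\qquad g_1=(O(\epsilon),O(1)). \tag{3.7}
$$

A trajectory with small $H$ alternates between *passages* through this neighbourhood and *bursts* along (3.3). A burst lasts $O(1)$ in $\tau$. In each passage we choose the representative with $p\ge0$. The passage then starts on $|q|=c_*$ and ends on $p=c_*$, and $(r,\theta,h)$ are coordinates on both sections.

**Lemma 1.** *A burst takes $(r,\theta,h)$ to $(\hat r,\hat\theta,\hat h)$, where*

$$
\begin{aligned}
\hat r&=r+\pi\epsilon r^{-1}\cos\theta+O(\delta)+h\,O(\epsilon),\\
\hat\theta&=\theta+\tfrac\pi2\operatorname{sgn}\hat h+O(\delta)+h\,O(1),\\
\hat I&=I-\pi G\epsilon\delta\sin(\theta-\alpha)-2\Delta\delta^2r+O(\epsilon^2\delta)+h\,O(\delta).
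\end{aligned}
$$

*Each $O$-term obeys its bound together with its first derivatives. If $\hat h=0$, either sign may be taken.*

*Proof.* First let $h=0$. The burst stays within $O(\epsilon)$ of (3.3), with $H=O(\epsilon^2)$, and it ends with $p=O(\epsilon^2)$. Add the integral of $X'$ over the burst to the two tails $X^+$ and $-X^-$. The changes of $r^2$, of $\theta$ modulo $\pi/2$, and of $I$ are then the integrals of (3.6) over the whole separatrix, with the errors stated there.

On the separatrix, $\int a\,d\tau=\pi e^{i\theta}$ and $\int|a|^2d\tau=2r$. The second expression in (3.6) is proportional to $\operatorname{sech}\tanh^2-\operatorname{sech}^3$, whose integral is zero.

At the end of the burst, the representative with $\hat\theta\approx\theta+\pi/2$ has $q<0$. For it, $p$ and $\hat h$ have the same sign. This gives the sign rule.

Finally, the map is smooth in $h$. The increment of $r$ vanishes identically at $\epsilon=0$, and the increment of $I$ is $O(\delta)$ by (3.2). This gives the terms containing $h$. ∎

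**Lemma 2.** *A passage entered at $(y,h)$ with small $h\neq0$, and of duration $T\le C/\delta$ in $\tau$, satisfies*

$$
\int_0^Tr\,d\tau=\ln(1/|h|)+O(1+\epsilon T). \tag{3.8}
$$

*Suppose also that $|h|\le C\delta$. For a variation $(dy,dh)$ of the entry point, put $W=\delta|dy|+|dh|$. Then, with some $\varrho\asymp1$,*

$$
dT=-\varrho\,\frac{dh}h+O(T|dy|),\qquad dy^{\rm out}=dy+g\,dT+O(T^2W),\qquad dh^{\rm out}=dh+O(\delta TW). \tag{3.9}
$$

*Proof.* On entry $p\asymp|h|$, and $\int(|p|+|q|)d\tau=O(c_*)$. Integrating $(\ln p)'=k_+$ gives (3.8). In particular, $|h|T^2$ is small. By (3.7), $h$ changes only by a factor $\exp O(\delta T)$.

Let $u,v,Y$ be the variations of $\ln p,\ln|q|,y$ at fixed $\tau$, and let $w=|u|+|v|$. Initially $v=0$ and $u=(1+O(h))\,dh/h+O(|dy|)$. From (3.4),

$$
|u'|+|v'|\le C\big(|Y|+(|p|+|q|)w\big),\qquad |Y'|\le C\big(\delta|Y|+|h|w\big).
$$

Gronwall's inequality and the smallness of $|h|T^2$ give

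$$
|Y|\le C(|dy|+T|dh|),\qquad w\le C(|dh/h|+T|dy|).
$$

Integrating once more,

$$
u(T)=(1+O(c_*))\,dh/h+O(T|dy|),\qquad Y(T)=dy+O(T^2W).
$$

Since $dT=-u(T)/k_+$ and $dy^{\rm out}=Y(T)+y'dT$, the first two formulas follow.

Varying the equation $(\ln|h|)'=O(\delta)$ gives

$$
d\ln|h^{\rm out}|=\frac{dh}h+O\big(\delta(T\max|Y|+\max w+|dT|)\big),
$$

which yields the third. ∎

### 3.2 The upper bound on the size

Take $R=\mathcal R$ and fix a small $\lambda>0$. We show that

$$
\delta^2L\ge\lambda^{-3}\epsilon^3 \tag{3.10}
$$

is impossible for large $F$. This proves $\mathcal R\le C\mathcal S$. Constants below do not depend on $\lambda$, and terms that tend to zero as $F\to\infty$ may be absorbed in $O(\lambda)$. From (3.10),

$$
\epsilon^2/\delta\le\sqrt{\epsilon L},\qquad \ln(1/\beta)\le(\tfrac12+o(1))L. \tag{3.11}
$$

On the global attractor $N\le1$, and the last equation of (3.2) gives $|H|\le C\epsilon$. Thus Section 3.1 applies as long as $\sqrt N\ge r_-:=e^{-P-1}$. We keep $r,\theta,h,I$ frozen during bursts, so that $r=\sqrt N+O(\epsilon)$. Lengths of time intervals are now measured in $t$, and $[X]_J$ denotes the increment of $X$ over $J$.

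Put $D=2(P+1)/(1-\vartheta)$. We claim that on every interval $J_0$ with $|J_0|\le D$ on which $\sqrt N\ge r_-$,

$$
[\ln r]_{J_0}\le P+\tfrac12-\tfrac12(1-\vartheta)|J_0| . \tag{3.12}
$$

This gives the desired contradiction. Follow backward a trajectory with $N(0)=1$. If $\sqrt N$ reaches $r_-$ within time $D$, the left side is $P+1+o(1)$. If it does not, take $J_0=[-D,0]$. The left side is then at least $-o(1)$, while the right side is $-\frac12$.

**Step 1: balance equations.** Let $r_j,\theta_j,I_j$ be the values at the start of burst $j$. For $J\subset J_0$ put $m(J)=\sum_{j\in J}e^{i\theta_j}$. By (3.8), $J$ contains at most $C(1+|J|/\delta L)$ bursts. Hence

$$
\epsilon|m(J)|\le C\left(\epsilon+\frac{|J|}{\beta L}\right). \tag{3.13}
$$

Lemma 1, (3.5) and (3.7) give

$$
[r^2]_J=-2\int_Jr^2dt+2\pi\epsilon\operatorname{Re}m(J)+O(\delta+|J|/L), \tag{3.14}
$$

$$
[I]_J=-\pi G\epsilon\delta\operatorname{Im}\big(e^{-i\alpha}m(J)\big)-2\Delta\delta^2\sum_{j\in J}r_j+O\Big((\delta+|J|)(\epsilon^2+\max_J|I|)\Big). \tag{3.15}
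$$

If $\beta L$ exceeds a suitable constant, (3.13) and (3.14) give $[\ln r]_{J_0}\le-|J_0|/2+o(1)$, and (3.12) follows. So assume $\beta L\le C$.

**Step 2: bursts that cancel.** Call burst $j$ *outer* if $|I_j|\ge8\epsilon^2/r_-$, and *inner* otherwise. A burst changes $I$ by $o(\epsilon^2)+O(\delta|I|)$, and $|H_*|\le2\epsilon^2/r_-$. So all passages within a block of consecutive outer bursts have the same sign of $h$.

In such a block the direction $\theta_j$ always turns the same way. It turns by $\pi/2$, up to an error of $O(\epsilon)$ times the elapsed $\tau$. Grouping the bursts in fours gives

$$
|m|\le C\epsilon/\delta=C/\beta\qquad\text{for every outer block.} \tag{3.16}
$$

By (3.14), $\ln r$ therefore decreases at unit rate, up to $o(1)$, until the first inner burst. We may assume that $J_0$ begins with an inner burst.

Apply (3.15) and (3.16) on the stretch following the most recent inner burst. Cut this stretch into boundedly many short pieces to absorb the last term of (3.15). This shows that, after any inner burst at time $t'$,

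$$
|I(t)|\le C\big(\epsilon^2+\delta(t-t')/L\big). \tag{3.17}
$$

In particular $|h|\le C\delta/L$ on $J_0$. Let $\phi$ be $2\theta$ with the jumps $\pm\pi$ of Lemma 1 removed. Then

$$
[\phi]_J=\Omega|J|+O(\delta+|J|/L),
$$

and the total variation of $\phi$ on $J$ is $O(\delta+|J|)$.

**Step 3: partition of a period.** Reduce $\phi$ modulo $\pi$ to $[0,\pi)$, and define

$$
s=\sin\phi,\qquad \chi=\frac\phi2+\frac\pi4,\qquad \sigma=|\sin(\chi-\alpha)|=\Big|\sin\frac{\phi-\phi_0}2\Big|,
$$

where $\phi_0=2\alpha+3\pi/2\in(\pi/2,\pi)$. By (3.13), the zones $s\le\beta\sqrt L$ and $\sigma\le\lambda\beta L$ contribute $O(\lambda)$ to $[\ln r]$. Their duration is also $O(\lambda)$.

Cut the remaining time into intervals $J$ with $|J|\asymp\lambda\min(s,\sigma)$, using first hitting times of $\phi$. On one such interval, freeze $s,\chi,\sigma$ and put $\bar r=\max_Jr$. We can write

$$
e^{i\theta_j}=e^{i\chi}e^{i\psi_j}\,\frac{\xi_j+i\zeta_j}{\sqrt2},\qquad \xi_j,\zeta_j=\pm1, \tag{3.18}
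$$

where $\psi_j$ has size and total variation $O(|J|)$. The product $\xi_j\zeta_j=-\operatorname{sgn}\sin2\theta_j$ alternates with $j$. We shall bound two components of $m$, uniformly over all blocks of consecutive bursts in $J$.

**Step 4: the component across $e^{i\chi}$.** Let $h_j$ refer to the passage before burst $j$. The sign rule of Lemma 1 reads $\xi_j=-\zeta_{j-1}\operatorname{sgn}h_j$. Hence $\xi$ changes sign exactly at the passages where $h\sin2\theta>0$. By (3.5), such a reversal requires

$$
I\ge w\ \text{ if }\sin2\theta>0,\qquad I\le-w\ \text{ if }\sin2\theta<0,\qquad w=(1-O(\lambda))\,\epsilon^2s/\bar r .
$$

Call a maximal block with constant $\xi$ a *run*. Within a run $\zeta_j$ alternates, so only runs of odd length contribute to $\sum\zeta_j$.

Consider a run of odd length $n$ that is neither first nor last in $J$. Its two bounding passages have opposite signs of $\sin2\theta$, so $I$ changes by at least $2w$ across it. One burst changes $I$ by $O(\epsilon\delta+\delta|I|)$, and $\epsilon\delta\le\epsilon^2s/\sqrt L$. Thus $n\ge3$.

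The interior passages are not reversals, so they satisfy alternately $I<H_*$ and $I>H_*$. Comparing neighbouring passages gives $|h|\le C\epsilon^2s$ throughout the run. Equations (3.15) and (3.18) now yield

$$
2w\le\pi G\epsilon\delta\left[n\Big(\frac\sigma{\sqrt2}+O(|J|)\Big)+1\right]+Cn\delta^2+C\epsilon^2|J| .
$$

Since $\delta^2\le\epsilon\delta\sigma/(\lambda L)$, it follows that

$$
n\ge(1-O(\lambda))\frac{2\sqrt2\,s}{\pi G\sigma\beta\bar r},
$$

and this lower bound tends to infinity.

By (3.8), each of the $n-1$ interior passages lasts at least $(1-o(1))\,\delta\ell/\bar r$, where $\ell=2L+\ln(1/s)$. This bounds the number of odd runs in $J$. For every block in $J$ we obtain

$$
\frac1{\sqrt2}\Big|\sum\zeta_j\Big|\le V:=2+(1+O(\lambda))\frac{\pi G\sigma\bar r^2|J|}{4\epsilon s\ell}. \tag{3.19}
$$

**Step 5: the component across $e^{i\alpha}$.** Given a block in $J$, remove the outer bursts at its two ends. By (3.16), this changes $m$ by $O(1/\beta)$.

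What remains begins and ends with inner bursts. Its increment of $I$ is $O(\epsilon^2)$, and (3.17) gives $|I|\le C(\epsilon^2+\delta|J|/L)$ on it. Each of its passages lasts at least $(1-o(1))\,\delta\ln(1/\delta)/\bar r$. Thus (3.15) gives, for every block in $J$,

$$
|\operatorname{Im}(e^{-i\alpha}m)|\le U:=\frac C\beta+\Big(\frac{2|\Delta|}{\pi G}+O(\lambda)\Big)\frac{\bar r^2|J|}{\epsilon\ln(1/\delta)} . \tag{3.20}
$$

**Step 6: summation.** Let $M$ be the maximum of $|m|$ over blocks in $J$. Summation by parts in (3.18) gives

$$
|\operatorname{Im}(e^{-i\chi}m)|\le V+C|J|M .
$$

Together with (3.20), this gives $M\le C(U+V+|J|M)/\sigma$. Since $|J|=O(\lambda\sigma)$, we get $M\le C(U+V)/\sigma$. The identity

$$
\sin(\chi-\alpha)\operatorname{Re}m=\cos\chi\,\operatorname{Im}(e^{-i\alpha}m)-\cos\alpha\,\operatorname{Im}(e^{-i\chi}m)
$$

then implies

$$
\sigma|\operatorname{Re}m|\le|\cos\chi|\,U+V\cos\alpha+O(\lambda)(U+V).
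$$

By (3.10), $\epsilon/(\beta\sigma)\le\lambda^2$. Hence $\epsilon M=O(\lambda)$, and (3.14) shows that $r=\bar r(1+O(\lambda))$ on $J$. Divide (3.14) by $2\bar r^2$ and use $G\cos\alpha=2\Gamma$. The result is

$$
[\ln r]_J\le\left(-1+\frac{\pi^2\Gamma}{2s\ell}+\frac{2|\Delta||\cos\chi|}{G\sigma\ln(1/\delta)}\right)|J|
+O\left(\frac\epsilon{\beta\sigma}+\lambda|J|\Big(1+\frac1{sL}+\frac1{\sigma L}\Big)\right). \tag{3.21}
$$

Sum this over one period of $\phi$. Near $\phi_0$ there are $O(1/\lambda)$ intervals in each dyadic range of $\sigma$, and there are $O(L/\lambda)$ intervals altogether. Therefore

$$
\sum_J\frac{\epsilon}{\beta\sigma}\le\frac{C\epsilon}{\lambda^2\beta^2L}+\frac{CL\epsilon}{\lambda\beta}=O(\lambda).
$$

The other errors also sum to $O(\lambda)$, because the integrals of $1/s$ and $1/\sigma$ over the retained phases are $O(L)$. For the two positive main terms, (3.11) gives

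$$
\int_{s>\beta}\frac{d\phi}{s\ell}=2\ln\Big(1+\frac{\ln(1/\beta)}{2L}\Big)+o(1)\le2\ln\frac54+o(1),
$$

$$
\frac1{\ln(1/\delta)}\int_{\sigma>\beta}\frac{|\cos\chi|}\sigma\,d\phi=\frac{4\cos\alpha\,\ln(1/\beta)}{L+\ln(1/\beta)}+o(1)\le\frac43\cos\alpha+o(1).
$$

Their total contribution per period is thus at most

$$
\frac1\Omega\Big(\pi^2\Gamma\ln\frac54+\frac{8|\Delta|\cos\alpha}{3G}\Big)+O(\lambda)=\vartheta P+O(\lambda).
$$

The phase makes at most $|J_0|/P+1+o(1)$ periods in $J_0$, counting an incomplete one as whole. So

$$
[\ln r]_{J_0}\le-(1-\vartheta)|J_0|+\vartheta P+O(\lambda).
$$

For small $\lambda$ this proves (3.12), and hence $\mathcal R\le C\mathcal S$. ∎

### 3.3 Chaotic sets

Now suppose, for a small constant $c_0$, that

$$
\epsilon^2\le c_0\delta,\qquad \delta^2L\le c_0\epsilon^3 . \tag{3.22}
$$

This holds in the range of $R$ in part (b). It implies $\beta\le\sqrt\epsilon$ and $\beta L\le c_0\epsilon^2/\delta$. We work with $1/4\le r\le4$.

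The orbits we construct repeat a cycle. A train of bursts raises $r$ from 1 to $\varkappa:=e^P$, and one long passage lowers it again. By (2.2), $1<\varkappa<2$. Put

$$
s_0=-\cos2\alpha>0,\qquad K=\sqrt2\,\pi\cos\alpha,\qquad z_0=\frac2{\varkappa(\varkappa-1)}>1 .
$$

On the exit section, define the coordinate $z$ by

$$
\theta=\alpha-\frac\pi4+\frac{\epsilon^2s_0\cos\alpha}{\delta G}\,z .
$$

Consider the box and the cone

$$
\mathcal B=\{|r^2-1|\le\lambda^2,\ |z-z_0|\le\lambda,\ |h|\le\epsilon^4\},\qquad
\mathcal C=\{|dr|\le|d\theta|,\ |dh|\le\epsilon^2|d\theta|\}.
$$

Here $\lambda$ is a new small constant, and $c_0$ is chosen much smaller than $\lambda^2$. A *crossing curve* is a $C^1$ graph in $\mathcal B$ over the whole range of $z$, with tangents in $\mathcal C$.

Let $n$ be either $n_0$ or $n_0+1$, where $n_0=\lfloor(\varkappa^2-1)/(2K\epsilon)\rfloor$.

**Step 1: the train of bursts.** Start at $(r_0,\theta_0,h_0)\in\mathcal B$. For $k\ge1$, let $r_k,h_k$ be the entry values of passage $k$. Call the orbit *regular through $j$* if

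$$
(-1)^{k+1}h_k\ge c_1\epsilon^3\qquad(1\le k\le j),
$$

where $c_1$ is a small constant chosen below.

Suppose the orbit is regular through $j-1$, with $j\le2n+1$. We argue by induction, keeping $|h|\le C\epsilon^2$ and $1/2\le r\le3$. Each completed passage lasts $O(L)$ in $\tau$. It changes $y$ by $O(\delta L)$ and $I$ by $O(\epsilon^2\delta L)$. The burst directions alternate between $\theta_0$ and $\theta_0+\pi/2$, with accumulated error $O(\beta L)$.

By Lemma 1 and (3.22), two consecutive bursts and their passages change $r^2$ by $2K\epsilon(1+O(c_0))$ and $I$ by $-Ks_0\epsilon^3(z+O(c_0))$. Subtracting the change of $H_*$, we find for $k\le j$

$$
r_k^2=r_0^2+K\epsilon k+O(c_0),
$$

$$
h_k-h_{k-2}=-Ks_0\epsilon^3\left[z-(-1)^kr_k^{-3}+O(c_0)\right]\qquad(k\ge2), \tag{3.23}
$$

$$
h_k=s_0\epsilon^2\left[\frac1{r_0}+\frac1{r_k}-\frac z2(r_k^2-r_0^2)+O(c_0)\right]\qquad(k\text{ odd}). \tag{3.24}
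$$

These formulas preserve the assumed bounds on $h$ and $r$.

Since $z_0>1$, the bracket in (3.23) is bounded below by a positive constant. Choose $c_1$ so that $h_k-h_{k-2}\le-2c_1\epsilon^3$. Regularity then cannot fail at an even index. For $k=2n+1$, (3.24) becomes

$$
h_{2n+1}=\tfrac12s_0\epsilon^2(\varkappa^2-1)\left[z_0-z+O(\lambda^2)\right]. \tag{3.25}
$$

At the end $z=z_0-\lambda$ of a crossing curve, (3.24) shows that the orbit is regular through $2n+1$. Move along the curve. As long as $h_{2n+1}\ge-\frac12c_1\epsilon^3$, (3.23) makes all the regularity inequalities through $2n$ strict, so they persist. By (3.25), this cannot continue to $z=z_0+\lambda$.

Hence every crossing curve contains an arc, regular through $2n$, on which $h_{2n+1}$ goes from $0$ to $-\frac12c_1\epsilon^3$.

**Step 2: tangent vectors.** Consider any orbit from $\mathcal B$ that is regular through $2n$ and has $|h_{2n+1}|\le\frac12c_1\epsilon^3$. By (3.23),

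$$
|h_k|\ge c\epsilon^3\min(k,2n+1-k),\qquad\text{so}\qquad \sum_{k=1}^{2n}\frac1{|h_k|}\le\frac{CL}{\epsilon^3}.
$$

Take an initial vector in $\mathcal C$ with $d\theta=1$. Assume provisionally that $|dy|\le C_1$ and $|dh|\le C_1\delta$ along the train.

By Lemma 2, the sum of the absolute changes of $dy$ in the first $2n$ passages is at most

$$
C\sum_{k=1}^{2n}\Big(\frac{\delta^2}{|h_k|}+\delta L^2\Big)\le C\Big(\frac{\delta^2L}{\epsilon^3}+\beta L^2\Big)=O(c_0).
$$

These passages change $dI=dh+dH_*$ by a total of $O(\delta\beta L+\epsilon^2)=O(c_0\delta)$.

By Lemma 1, each burst changes $d\theta$ by $O(\delta)$ and $dr$ by $O(\epsilon|dy|+\delta)$. Thus $d\theta=1+O(c_0)$ throughout, and the discrete Gronwall inequality bounds $dr$. Each burst also changes $dI$ by

$$
-\pi G\epsilon\delta\cos(\theta-\alpha)\,d\theta+O(\delta^2)=-\pi G\epsilon\delta\big(2^{-1/2}+O(c_0)\big).
$$

The constant $C_1$ enters these conclusions only through the terms $O(c_0)$. So the provisional bounds hold if $C_1$ is large and then $c_0$ is small. On entry to passage $2n+1$ we obtain

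$$
|dy|\le C,\qquad dh=-\frac{G(\varkappa^2-1)}{2\cos\alpha}\,\delta\,(1+O(c_0)). \tag{3.26}
$$

In particular, $h_{2n+1}$ is strictly monotone on the arc of Step 1.

**Step 3: the long passage.** On that arc, $h_{2n+1}<0$ except at one endpoint. The last passage therefore starts with

$$
\theta=\alpha-\frac{3\pi}4+O(c_0),\qquad r^2=r_0^2+\varkappa^2-1+O(c_0).
$$

By (3.8), its duration $T$ takes all values with $P/2\le\delta T\le2P$ as $h_{2n+1}$ approaches zero. For these durations $|h|\le e^{-c/\delta}$, and

$$
\dot\theta=\Omega/2+O(c_0),\qquad \dot r=-r+O(c_0).
$$

Lemma 2 and (3.26) give

$$
|dT|\ge c\delta/|h_{2n+1}|,\qquad dy^{\rm out}=g\,dT+O(1/\delta),\qquad dh^{\rm out}=O(\delta).
$$

Since $2r/\Omega<0.9$, the outgoing vector lies in $\mathcal C$. Moreover,

$$
|d\theta^{\rm out}|\ge e^{c/\delta}. \tag{3.27}
$$

The exit angle is thus monotone along this part of the arc. It sweeps from about $\alpha-\pi/2$ to about $\alpha+\pi/4$, and so crosses the angular range of $\mathcal B$. During this crossing $\delta T=P+O(c_0)$, and

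$$
(r^{\rm out})^2-1=\varkappa^{-2}(r_0^2-1)+O(c_0).
$$

The image therefore lies in $\mathcal B$ and is again a crossing curve.

**Step 4: the horseshoe.** For $i=0,1$ and $n=n_0+i$, let $\mathcal B_i\subset\mathcal B$ consist of the points whose orbits satisfy three conditions:

- the orbit is regular through $2n$;
- $h_{2n+1}\le0$;
- passage $2n+1$ has $P/2\le\delta T\le2P$ and ends in $\mathcal B$.

These sets are compact. They are disjoint, because they differ in the sign of $h_{2n_0+1}$. On their union the first return map $\mathcal P$ to $\mathcal B$ is continuous, and the return time in $t$ is comparable to 1.

We have shown that every crossing curve contains, for each $i$, a subarc in $\mathcal B_i$ that $\mathcal P$ maps onto a crossing curve. By taking nested arcs, every sequence of zeros and ones is realized as an itinerary. The compact set

$$
\bigcap_{k\ge0}\mathcal P^{-k}(\mathcal B_0\cup\mathcal B_1)
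$$

therefore has the full shift on two symbols as a factor. By the variational principle, it carries an ergodic measure of positive entropy. By Abramov's formula, the corresponding ergodic measure of the flow also has positive entropy.

Steps 2 and 3 apply at every point of this set. Vectors in $\mathcal C$ stay in $\mathcal C$, and by (3.27) they grow by at least $e^{c/\delta}=e^{cR}$ per return. The derivative of the return map is the derivative of the flow followed by a bounded projection. Thus the measure has $\Lambda_1\ge cR$. On its support, $(|A|^2+|B|^2)^{1/2}\asymp R$. ∎

### 3.4 Exponents and dimension

The Jacobian matrix of (2.1) has norm at most $C(1+|A|+|B|)$, and every trajectory approaches the global attractor. Section 3.2 therefore bounds all Lyapunov exponents in absolute value by $C\mathcal S$. With (2.3), this gives $4-d\ge c/\mathcal S$ and completes part (a).

For the measures of Section 3.3, the same Jacobian bound gives $|\Lambda_n|\le CR$. Also,

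$$
\Lambda_1+3\Lambda_4\le\sum_n\Lambda_n=-2\Gamma,
$$

so $|\Lambda_4|\ge\Lambda_1/3\ge cR$. Hence $\Lambda_1\asymp|\Lambda_4|\asymp R$, and (2.3) gives $4-d\asymp1/R$. This proves part (b).

The support of an invariant measure lies in the global attractor. Taking $R=c\mathcal S$ in part (b) gives (3.1). ∎

## 4 Conclusion

We have determined the maximal growth of the size, the Lyapunov exponent and the dimension in model (1.1), including for the parameters (1.2). Compared with the empirical picture of Ref. [3], three points are established.

(i) Chaotic invariant sets exist for every sufficiently large force, and their Kaplan–Yorke dimension tends to 4. The best possible rate is $4-d\asymp F^{-3/4}(\ln F)^{1/4}$.

(ii) The order $F^{2/3}$ is realized by chaotic motions, but it is not the largest possible. Every order up to $F^{3/4}(\ln F)^{-1/4}$ is realized as well.

(iii) No faster growth is possible. In particular, if the attractor reached from the zero initial conditions of Ref. [3] obeys a pure power law for $\Lambda_1$, the power is strictly less than $3/4$.

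We do not claim that the sets of Section 3.3 attract typical trajectories. The theorem bounds the exponent observed in a numerical experiment but does not determine it, so the value $2/3$ for that particular attractor is neither proved nor disproved. Our constants are not explicit, and we make no statement about the finite range of $F$ computed in Ref. [3].

The role of the condition $\vartheta<1$ is also open. It ensures that damping exceeds the energy gained away from the phase $\phi_0$ during each period. Without it, Step 1 of Section 3.2 still gives $\mathcal R=O(F/\ln F)$, but we do not know the exact order.
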